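\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\title{Moments and H\"older exponents of multistable processes\\
from two elementary inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand\R{{\bf R}}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\h{{\mathcal H}_t}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\pf[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}
\newcommand\finpf{\ \mbox{\rule{1ex}{1ex}}\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
\noindent A multistable process resembles a stable process near each point,
with a stability index that depends on the point. Le Gu\'evel and L\'evy
V\'ehel proved that its incremental moments scale with the localisability
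index, and that this index bounds the pointwise H\"older exponent. We give
short proofs of both theorems, with fewer conditions on the kernel. The first
follows from Chebyshev's inequality and the second from the
Littlewood--Offord inequality, both applied to the signs in the series that
defines the process. We also give a short computation of the H\"older exponent
of the L\'evy multistable motion, valid for any continuous stability function.
\end{abstract}

\section{Introduction}

In a multistable process, the intensity of the jumps changes along the path.
This is made precise through scaling limits. Following \cite{Fal}, a process
$Y$ is {\it $h$-localisable} at $t$ if
\[
\frac{Y(t+\eps s)-Y(t)}{\eps^{h}}\longrightarrow Y'_t(s)
\qquad(\eps\downarrow0)
\]
in finite dimensional distributions, where the process $(Y'_t(s))_{s\in\R}$,
called the {\it local form}, is not the zero process. One speaks of a
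multistable process when $Y'_t$ is stable with an index $\alpha(t)$ depending
on $t$. Constructions may be found in \cite{FLGLV,FLV,FL,LL12}. We use the one
of \cite{LL12}, where $Y(t)=X(t,t)$ and the field $X$ is a
Ferguson--Klass--LePage series.

Le Gu\'evel and L\'evy V\'ehel \cite{LL} obtained two general theorems on these
processes, and an exact result on the basic example. Our purpose is to
simplify the three proofs.
\begin{enumerate}
\item {\it The moments $\E|Y(t+\eps)-Y(t)|^\eta$ scale like
$\eps^{\eta h(t)}$.} The proof in \cite{LL} compares the $i$-th Poisson arrival
time with $i$, and estimates six series separately. We make no such comparison.
One application of Chebyshev's inequality reduces the problem to a
deterministic integral.

\item {\it The pointwise H\"older exponent at $t$ is at most $h(t)$.} In
\cite{LL}, four technical lemmas lead to a uniform bound on the integral of the
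characteristic function of the rescaled increments. We only check that the
series giving an increment has many large terms. The random signs then make
cancellation unlikely.

\item {\it The exponent of the L\'evy multistable motion is the smaller of
$1/\alpha(t)$ and the exponent of $\alpha$.} We obtain the lower bound from one
estimate on sums of signs and a summation by parts. The argument also covers
non-smooth $\alpha$ with $\alpha(t)\geq1$, a case left as a conjecture in
\cite{LL}.
\end{enumerate}

The tools are classical, and several have been used on these processes before.
Falconer and L\'evy V\'ehel \cite{FLV} view $X$ as a sum over a Poisson process
and estimate the moments of such sums. The splitting of an increment into a
stable part and a remainder is also theirs. Treating the remainder by the mean
value theorem follows \cite{LL12,LL}. Conditioning on the Poisson points is a
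standard device for these series, see for instance \cite{BL}. Our small ball
estimate is a concentration inequality of Kolmogorov--Rogozin type \cite{Rog},
and we prove it by the argument of Erd\H{o}s \cite{Erd}. For the L\'evy motion,
Hoeffding's inequality is applied to dyadic blocks of the series in
\cite{LL,LLL}. When $\alpha$ is $C^1$ with values in $(1,2)$, the exponent is
determined at all points simultaneously in \cite{LL14}; we consider a fixed
point only.

Section \ref{MSP} defines the processes and Section \ref{MR} states the
theorems. Section \ref{IR} contains the two inequalities and their
consequences. The proofs are completed in Sections \ref{proo} and
\ref{proolevy}, and the conditions on the kernel are listed in Section
\ref{Assum}.

\section{Multistable processes}\label{MSP}

\subsection{The random field}

Let $(E,{\cal E},m)$ be a $\sigma$-finite measure space, and let
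$r:E\to(0,\infty)$ make $\hat m(dx)=m(dx)/r(x)$ a probability measure. The
finite measure case of \cite{LL} is the choice $r\equiv m(E)$, and needs no
separate treatment. On an open interval $U$ we are given $C^1$ functions
$\alpha:U\to[c,d]\subset(0,2)$ and $b:U\to\R$, and a kernel $f$ with
$f(v,w,\cdot)\in L^{\alpha(w)}(m)$ for $v,w\in U$.

The randomness comes from three independent sequences: the arrival times
$\Gamma_i$ of a Poisson process of rate one, i.i.d.\ points $V_i$ with law
$\hat m$, and i.i.d.\ symmetric signs $\gamma_i$. Put
$C_s=(\int_0^\infty x^{-s}\sin x\,dx)^{-1}$, a smooth positive function of
$s\in(0,2)$, and $a(w)=b(w)C_{\alpha(w)}^{1/\alpha(w)}$. The field is
\[
X(v,w)=\sum_{i\geq1}\gamma_iF_{v,w}(\Gamma_i,V_i),\qquad
F_{v,w}(y,x)=a(w)\Big(\frac{r(x)}{y}\Big)^{1/\alpha(w)}f(v,w,x).
\]

We recall two textbook facts. First, the points $(\Gamma_i,V_i)$ form a Poisson
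process on $(0,\infty)\times E$ with intensity $\nu=dy\otimes\hat m(dx)$, by
the marking theorem \cite{Kin}. Thus the number of points in a set $B$ is
Poisson with mean $\nu(B)$, and $\E\sum_ig(\Gamma_i,V_i)=\int g\,d\nu$ for
$g\geq0$. Second, let $\xi_s$ have characteristic function $e^{-|\theta|^s}$,
where $0<s<2$. Then $\E|\xi_s|^\eta<\infty$ for $0<\eta<s$, and for
$g\in L^s(m)$,
\begin{equation}\label{lepage}
C_s^{1/s}\sum_{i\geq1}\gamma_i\Big(\frac{r(V_i)}{\Gamma_i}\Big)^{1/s}g(V_i)
\stackrel{d}{=}\Big(\int|g|^s\,dm\Big)^{1/s}\xi_s ,
\end{equation}
see \cite[Property 1.2.17 and Theorem 1.4.2]{ST}.

\subsection{The diagonal process}

The multistable process is $Y(v)=X(v,v)$. A point $t\in U$ is fixed throughout,
and the pointwise H\"older exponent of $Y$ there is, as in \cite{LL},
\[
\h=\sup\Big\{\rho:\ \lim_{v\to t}\frac{|Y(v)-Y(t)|}{|v-t|^\rho}=0\Big\}.
\]
The letter $K$ stands for finite constants, which may depend on $t$ and may
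differ from one occurrence to the next.

\section{Main results}\label{MR}

The conditions are stated in Section \ref{Assum}, with the labels they have in
\cite{LL}. The exception is (M), a single integrability condition implied by
(C2), (C3) in the finite case and by (Cs2), (Cs3), (Cs4) in the $\sigma$-finite
case. Labels and theorem numbers from \cite{LL} refer to its arXiv version of
January 2010.

\subsection{Moments of multistable processes}

\begin{theo}\label{moments}
Assume (C1), (M) and (C5). Then $Y$ is $h(t)$-localisable at $t$, with the same
local form as $X(\cdot,t)$. For all $\eta\in(0,\alpha(t))$ and $s\in\R$,
\[
\lim_{\eps\downarrow0}\ \eps^{-\eta h(t)}\,\E|Y(t+\eps s)-Y(t)|^\eta
=\E|Y'_t(s)|^\eta<\infty .
\]
\end{theo}

The proof is in Section \ref{proo}. Taking $s=1$ gives \cite[Theorem 1]{LL},
where (C9) and $\eta<c$ are also assumed.

\subsection{Pointwise H\"older exponent of multistable processes}

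\begin{theo}\label{upper}
In each of the following cases, $\h\leq h(t)$ almost surely.
\begin{enumerate}
\item Conditions (C1), (C6), (C7), (C8), (C10) and (C14) hold, $b(t)\neq0$, and
$h(t)<1+1/\alpha(t)$.
\item The assumptions of Theorem \ref{moments} hold.
\end{enumerate}
\end{theo}

The proof is in Section \ref{proo}. The first case is \cite[Theorem 2]{LL},
without its integrability conditions (those that imply (M)) and without (C11),
(C12), (C13) and (C15).

\medskip\noindent
{\bf Remark:} The requirements $b(t)\neq0$ and $h(t)<1+1/\alpha(t)$ are not
written in the statement of \cite[Theorem 2]{LL}. Its proof uses stronger ones:
it takes $b\equiv1$ and relies on the bound $h(t)<1$ from (C5). Neither
requirement can be removed. For the first, take $b\equiv0$. For the second, let
$E=U=(0,1)$ with Lebesgue measure, $r\equiv b\equiv1$, $\alpha$ constant,
$t=1/2$, $\beta\geq1$ and
\[
f(v,w,x)=1+(v-w)\,|v-t|^{\beta-1}\,\one_{\{|x-t|<|v-t|\}} .
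\]
This kernel and its derivative in $w$ are bounded, and $f(v,v,x)=1$. With
$h(t)=\beta+1/\alpha$, the function $D_\eps$ of Section \ref{Assum} is the
indicator of $(t-\eps,t+\eps)$. So every hypothesis listed in
\cite[Theorem 2]{LL} holds, yet $Y$ is constant and $\h=\infty$. The first case
of Theorem \ref{upper} therefore covers all the values of $h(t)$ for which that
statement is true.

\subsection{Example: the linear multistable multifractional motion}

Take $E=U=\R$ with Lebesgue measure, $r(x)=\pi^2j^2/3$ for $j-1\leq|x|<j$,
$b\equiv1$, a $C^1$ function $H:\R\to(0,1)$, and
\[
f(v,w,x)=|v-x|^{H(w)-1/\alpha(w)}-|x|^{H(w)-1/\alpha(w)} .
\]
We leave aside the points where $H(t)=1/\alpha(t)$, at which $f(\cdot,t,\cdot)$
vanishes.

\begin{theo}\label{lmmm}
If $H(t)\neq1/\alpha(t)$, then $\h\leq H(t)$ almost surely, and for
$0<\eta<\alpha(t)$, as $\eps\downarrow0$,
\[
\E|Y(t+\eps)-Y(t)|^\eta\sim\E|\xi_{\alpha(t)}|^\eta
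\Big(\int_\R|f(1,t,x)|^{\alpha(t)}dx\Big)^{\eta/\alpha(t)}\eps^{\eta H(t)} .
\]
\end{theo}

The proof is in Section \ref{proo}. This corresponds to
\cite[Theorems 3 and 4]{LL}, where the bound on $\h$ requires $H\geq1/\alpha$.

\subsection{Example: the L\'evy multistable motion}

Take $E=[0,1]$ with Lebesgue measure, $U=(0,1)$, $r\equiv b\equiv1$ and
$f(v,w,x)=\one_{[0,v]}(x)$, so that
\[
Y(v)=C_{\alpha(v)}^{1/\alpha(v)}\sum_{i\geq1}\gamma_i\,
\Gamma_i^{-1/\alpha(v)}\one_{[0,v]}(V_i).
\]
Conditions (C1) and (M) are trivial, and $X(\cdot,t)$ is a stable L\'evy motion.
When $\alpha(t)>1$, Theorem \ref{moments} thus gives
$\E|Y(t+\eps)-Y(t)|^\eta\sim\E|\xi_{\alpha(t)}|^\eta\,\eps^{\eta/\alpha(t)}$,
which is \cite[Theorem 5]{LL}. In the next result $\alpha$ need not be $C^1$.

\begin{theo}\label{levy}
Let $\alpha:(0,1)\to[c,d]\subset(0,2)$ be continuous, with pointwise H\"older
exponent $\h^\alpha$ at $t$. Then, almost surely,
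\[
\h=\min\Big(\frac1{\alpha(t)},\ \h^\alpha\Big).
\]
\end{theo}

The proof is in Section \ref{proolevy}. Since $\h^\alpha\geq1$ when $\alpha$ is
$C^1$, this contains \cite[Theorems 6 and 7]{LL}, as well as the conjecture
stated after them.

\section{Intermediate results}\label{IR}

Call a measurable function $\phi$ on $(0,\infty)\times E$ {\it admissible} if
$\int\min(1,\phi^2)\,d\nu<\infty$, and set
\[
S(\phi)=\sum_{i\geq1}\gamma_i\,\phi(\Gamma_i,V_i).
\]
Admissible functions form a vector space. It contains every $F_{v,w}$, because
$\int_0^\infty\min(1,A^2y^{-2/s})\,dy=2|A|^s/(2-s)$ for $0<s<2$.

\begin{lem}\label{two}
If $\phi$ is admissible, then $S(\phi)$ converges almost surely, and for all
$\lambda>0$,
\begin{align}
\P(|S(\phi)|\geq\lambda)&\leq\int\min(1,\phi^2/\lambda^2)\,d\nu ,\label{tail}\\
\P(|S(\phi)|<\lambda)&\leq\nu(|\phi|\geq\lambda)^{-1/2}.\label{ball}
\end{align}
\end{lem}

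\pf{Proof}
Write $\phi_i=\phi(\Gamma_i,V_i)$. The sum $\sum\min(1,\phi_i^2)$ has finite
mean, so $\sum\phi_i^2<\infty$ almost surely. Given the points
$(\Gamma_i,V_i)$, the terms of $S(\phi)$ are independent and centred, with
summable variances $\phi_i^2$. Hence the series converges. By Chebyshev's
inequality, the conditional probability of $|S(\phi)|\geq\lambda$ is at most
\[
\min\Big(1,\sum_i\phi_i^2/\lambda^2\Big)\leq\sum_i\min(1,\phi_i^2/\lambda^2).
\]
Taking expectations gives \eqref{tail}.

The number $N$ of indices with $|\phi_i|\geq\lambda$ is Poisson with mean
$\mu=\nu(|\phi|\geq\lambda)<\infty$, and we may suppose $\mu>0$. Condition on
the points and on the signs of all the other terms. Those of the $N$ indices
for which $\gamma_i\phi_i>0$ form a uniformly distributed subset. Enlarging
this subset increases $S(\phi)$ by at least $2\lambda$. So, among the subsets
giving $|S(\phi)|<\lambda$, none contains another. By Sperner's theorem
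\cite{Spe}, a family with this property has at most
$\binom{N}{\lfloor N/2\rfloor}\leq2^N/\sqrt{N+1}$ members. Therefore
\[
\P(|S(\phi)|<\lambda)\leq\E\frac1{\sqrt{N+1}}
\leq\Big(\E\frac1{N+1}\Big)^{1/2}=\Big(\frac{1-e^{-\mu}}{\mu}\Big)^{1/2},
\]
which gives \eqref{ball}.\finpf

Put $\psi_v=F_{v,v}-F_{t,t}$, so that $Y(v)-Y(t)=S(\psi_v)$. The following
criterion uses no regularity of $\alpha$.

\begin{lem}\label{crit}
Let $\rho\in\R$, and let $v_n\to t$ with $v_n\neq t$. If
$\P(|Y(v_n)-Y(t)|<|v_n-t|^\rho)\to0$, then $\h\leq\rho$ almost surely. This
applies in particular if $\nu(|\psi_{v_n}|\geq|v_n-t|^\rho)\to\infty$.
\end{lem}

\pf{Proof}
By Fatou's lemma, almost surely $|Y(v_n)-Y(t)|\geq|v_n-t|^\rho$ for infinitely
many $n$. The last assertion follows from \eqref{ball}.\finpf

Both general theorems use the same estimate on the kernel. Assume (C1), keep
$v$ in a compact interval $I\subset U$ centred at $t$, and write $z=y/r(x)$.
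Apply the mean value theorem to $w\mapsto a(w)z^{-1/\alpha(w)}f(v,w,x)$. For
almost every $(y,x)$, it yields a point $w$ between $t$ and $v$ such that
\begin{equation}\label{mvt}
|F_{v,v}-F_{v,t}|\leq K|v-t|\,z^{-1/\alpha(w)}
\Big(|f'(v,w,x)|+(1+|\log z|)\,|f(v,w,x)|\Big),
\end{equation}
with $K$ independent of $v$, $y$ and $x$.

\begin{prop}\label{rem}
Assume (C1) and (M), and let $0<\eta<\alpha(t)$. For $v$ close to $t$,
\[
\E|X(v,v)-X(v,t)|^\eta\leq K|v-t|^\eta .
\]
\end{prop}

\pf{Proof}
Let $G_v$ and $\delta$ be as in (M), and fix $q\in(\eta,\alpha(t))$. Take $I$
and $\kappa\in(0,\delta]$ so small that $q\leq(1\pm\kappa)\alpha(w)\leq2$ for
all $w\in I$. For $v\in I\setminus\{t\}$, let $\phi=(F_{v,v}-F_{v,t})/|v-t|$.
Since $|\log z|\leq|\log y|+|\log r(x)|$, estimate \eqref{mvt} gives
\[
|\phi(y,x)|\leq K(1+|\log y|)\,\big(G_v(x)/y\big)^{1/\alpha(w)} .
\]
Now $\min(1,u^2)\leq|u|^p$ whenever $0<p\leq2$. Choosing $p=\theta\alpha(w)$
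with $\theta=1\pm\kappa$ eliminates the unknown point $w$: for $\lambda\geq1$,
\[
\min(1,\phi^2/\lambda^2)\leq
K\lambda^{-q}\,(1+|\log y|)^2\,y^{-\theta}\,G_v(x)^\theta .
\]
Use $\theta=1-\kappa$ for $y\leq1$ and $\theta=1+\kappa$ for $y>1$. Both
integrals in $y$ converge, and
$\int G_v^\theta\,d\hat m\leq1+\int G_v^{1+\delta}d\hat m\leq K$ by (M). Thus
\eqref{tail} gives $\P(|S(\phi)|\geq\lambda)\leq K\lambda^{-q}$ for
$\lambda\geq1$, uniformly in $v$. As $q>\eta$, we get
$\E|S(\phi)|^\eta\leq K$.\finpf

\section{Proofs of Theorems \ref{moments}, \ref{upper} and \ref{lmmm}}\label{proo}

\pf{Proof of Theorem \ref{moments}}
Write $h=h(t)$ and $v=t+\eps s$. Then $\eps^{-h}(Y(v)-Y(t))=Z_\eps+R_\eps$,
where
\[
Z_\eps=\frac{X(v,t)-X(t,t)}{\eps^h},\qquad R_\eps=\frac{X(v,v)-X(v,t)}{\eps^h}.
\]
By Proposition \ref{rem}, $\E|R_\eps|^\eta\leq K\eps^{\eta(1-h)}\to0$. This holds
for every $s$, so $Y$ has the same local form at $t$ as $X(\cdot,t)$.

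By \eqref{lepage}, $Z_\eps$ has the law of $\sigma_\eps\xi_{\alpha(t)}$ for some
$\sigma_\eps\geq0$. Its characteristic function
$\exp(-|\sigma_\eps\theta|^{\alpha(t)})$ tends to that of $Y'_t(s)$, which is
non-zero for small $\theta$. Hence $\sigma_\eps$ has a finite limit $\sigma$,
the variable $Y'_t(s)$ has the law of $\sigma\xi_{\alpha(t)}$, and
\[
\E|Z_\eps|^\eta=\sigma_\eps^\eta\,\E|\xi_{\alpha(t)}|^\eta
\longrightarrow\E|Y'_t(s)|^\eta .
\]
By the triangle inequality for $(\E|\cdot|^\eta)^{\min(1,1/\eta)}$, the moment
$\E|Z_\eps+R_\eps|^\eta$ has the same limit.\finpf

\pf{Proof of Theorem \ref{upper}}
Write $h=h(t)$. It is enough to show that $\h\leq\rho$ almost surely for each
fixed $\rho>h$.

{\it First case.} Let $\beta=h-1/\alpha(t)<1$. For $\theta>0$, consider the set
\[
A_\eps=\{|D_\eps|\geq\theta\}
=\{x:\ |f(t+\eps,t,x)-f(t,t,x)|\geq\theta\eps^\beta\}.
\]
Using (C8) on $A_\eps$ and (C10) on its complement,
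\[
\int D_\eps^2\,dm\leq K\,m(A_\eps)+K\theta^{2-p}\eps ,
\]
with $K$ independent of $\theta$. By (C14), we can therefore fix $\theta$ so
small that $\liminf_{\eps\downarrow0}m(A_\eps)/\eps>0$. Choose $\kappa>0$ with
$h+\kappa/\alpha(t)<\rho$, and let
\[
B_\eps=\{(y,x):\ x\in A_\eps,\ 1\leq z\leq\eps^{-1-\kappa}\},
\qquad z=y/r(x).
\]
Then $\nu(B_\eps)=m(A_\eps)(\eps^{-1-\kappa}-1)\to\infty$.

Let $v=t+\eps$ with $\eps$ small, and let $(y,x)\in B_\eps$. By the definition
of $A_\eps$,
\[
|F_{v,t}-F_{t,t}|\geq\theta\,|a(t)|\,\eps^\beta\,z^{-1/\alpha(t)} .
\]
For $w\in[t,v]$ we have
$z^{1/\alpha(t)-1/\alpha(w)}\leq e^{K\eps\log(1/\eps)}\leq2$. So \eqref{mvt},
(C6) and (C7) give, almost everywhere on $B_\eps$,
\[
|F_{v,v}-F_{v,t}|\leq K\eps\log(1/\eps)\,z^{-1/\alpha(t)} .
\]
Since $\beta<1$ and $a(t)\neq0$, the second bound is at most half the first
when $\eps$ is small. Also $z^{-1/\alpha(t)}\geq\eps^{(1+\kappa)/\alpha(t)}$.
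Thus, for small $\eps$,
\[
|\psi_v|\geq\tfrac12\,\theta\,|a(t)|\,\eps^{h+\kappa/\alpha(t)}\geq\eps^\rho
\]
almost everywhere on $B_\eps$, and Lemma \ref{crit} applies.

{\it Second case.} This is the usual deduction from localisability, as in
\cite{BCI}. Choose $s\neq0$ such that $Y'_t(s)$ is not almost surely zero. By
the previous proof, this variable is a non-zero multiple of $\xi_{\alpha(t)}$
in law, so it has no atom at $0$. Hence
$\P(|Y(t+\eps s)-Y(t)|<|\eps s|^\rho)\to0$, and Lemma \ref{crit} applies.\finpf

\pf{Proof of Theorem \ref{lmmm}}
Condition (C1) is clear. Apply \eqref{lepage} to linear combinations, and
substitute $x=t+\eps x'$. This shows that
$\eps^{-H(t)}(X(t+\eps s,t)-X(t,t))$ has the finite dimensional distributions
of $X(s,t)$, which is not the zero process. So (C5) holds with $h(t)=H(t)$.

To check (M), shrink $U$ to a bounded interval around $t$, and pick $\delta>0$
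such that $\alpha H\geq2\delta$ and $\alpha(1-H)\geq2\delta$ on $U$. With
$\beta=H-1/\alpha$, this means $\alpha\beta\geq2\delta-1$ and
$\alpha(\beta-1)\leq-1-2\delta$. Let $R=2+2\sup_{v\in U}|v|$. For $v,w\in U$,
each of $|f|$, $|f'|$ and $|f\log r|$ is at most
\[
K\sum_{u\in\{|x|,|v-x|\}}u^{\beta(w)}(1+|\log u|)\quad(|x|\leq R),
\qquad K|x|^{\beta(w)-1}\log|x|\quad(|x|>R),
\]
the second bound coming from the mean value theorem. Raise these bounds to the
power $\alpha(w)$ and absorb the logarithms in a power $\delta$:
\[
\frac{G_v(x)}{r(x)}\leq
\begin{cases}
K\big(|x|^{\delta-1}+|v-x|^{\delta-1}\big)&(|x|\leq R),\\
K|x|^{-1-\delta}&(|x|>R).
\end{cases}
\]
Now $\int G_v^{1+\delta}d\hat m=\int(G_v/r)^{1+\delta}r^\delta\,dx$, and
$r(x)\leq K(1+x^2)$. The integrand is at most
$K(|x|^{\delta^2-1}+|v-x|^{\delta^2-1})$ for $|x|\leq R$, and at most
$K|x|^{-1-\delta^2}$ for $|x|>R$. So (M) holds. We conclude by Theorem
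\ref{moments}, formula \eqref{lepage} and the second case of Theorem
\ref{upper}.\finpf

\section{Proof of Theorem \ref{levy}}\label{proolevy}

\pf{Upper bound}
Put $\ell(s,y)=(C_s/y)^{1/s}$. First let $\rho>1/\alpha(t)$ and $v=t+\eps$. For
$x\in(t,v]$ we have $\psi_v(y,x)=\ell(\alpha(v),y)$, whence
\[
\nu(|\psi_v|\geq\eps^\rho)\geq C_{\alpha(v)}\,\eps^{1-\rho\alpha(v)}\to\infty .
\]
Lemma \ref{crit} gives $\h\leq\rho$ almost surely.

Next let $\rho>\h^\alpha$. There is a sequence $v_n\to t$ with
$|\alpha(v_n)-\alpha(t)|/|v_n-t|^\rho\to\infty$. For $x<t$,
\[
\frac{\psi_{v_n}(y,x)}{\alpha(v_n)-\alpha(t)}\longrightarrow
\partial_s\ell(\alpha(t),y).
\]
The limit vanishes for only one $y$, because $\partial_s\log\ell$ is a
non-constant affine function of $\log y$. So
$|\psi_{v_n}|/|v_n-t|^\rho\to\infty$ almost everywhere on
$(0,\infty)\times[0,t)$, a set of infinite measure. By Fatou's lemma,
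$\nu(|\psi_{v_n}|\geq|v_n-t|^\rho)\to\infty$, and again $\h\leq\rho$ almost
surely.

\pf{Lower bound}
From now on $K$ may be random. It is almost surely finite, and does not depend
on $n$, $y$, $v$, $s$ or the interval $J\subset[0,1]$.

Condition on $(V_i)$. As $J$ varies, there are at most $n^2$ non-empty sets of
the form $\{i\leq n:V_i\in J\}$. By Hoeffding's inequality \cite{Hoe}, a sum of
$N$ independent symmetric signs exceeds $\lambda\sqrt N$ in absolute value with
probability at most $2e^{-\lambda^2/2}$. Take $\lambda=\sqrt{8\log n}$, so that
the union bound is $2n^{-2}$. By the Borel--Cantelli lemma, almost surely, for
all $n\geq1$ and all $J$,
\[
\Big|\sum_{i\leq n}\gamma_i\one_J(V_i)\Big|^2
\leq K\log(2n)\sum_{i\leq n}\one_J(V_i).
\]
Set $W_J(y)=\sum_{\Gamma_i\leq y}\gamma_i\one_J(V_i)$ and
$N_J(y)=\sum_{\Gamma_i\leq y}\one_J(V_i)$. Since $\Gamma_n/n\to1$, at most $Ky$
indices satisfy $\Gamma_i\leq y$. Hence
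\begin{equation}\label{walk}
|W_J(y)|\leq K\sqrt{N_J(y)\log(2+y)},\qquad N_J(y)\leq Ky .
\end{equation}
For $s\in[c,d]$ we have $1/s\geq1/d>1/2$. Summation by parts, in which the
boundary term vanishes by \eqref{walk}, gives
\begin{equation}\label{abel}
L(J,s):=C_s^{1/s}\sum_{i\geq1}\gamma_i\Gamma_i^{-1/s}\one_J(V_i)
=\frac{C_s^{1/s}}{s}\int_{\Gamma_1}^\infty W_J(y)\,y^{-1-1/s}\,dy .
\end{equation}
In particular, almost surely, the series $Y(v)=L([0,v],\alpha(v))$ converges
for all $v$ at once. By \eqref{walk}, we may differentiate under the integral
sign, and $|\partial_sL(J,s)|\leq K$. With $J_v=(t,v]$ or $(v,t]$, it follows
that
\begin{equation}\label{split}
|Y(v)-Y(t)|\leq K|\alpha(v)-\alpha(t)|+|L(J_v,\alpha(t))| .
\end{equation}

Let $\rho<\min(1/\alpha(t),\h^\alpha)$. Choose $\theta\in(0,1)$ and
$q\in[1/2,1/\alpha(t))$ with $\theta q>\rho$. As $\E|V_1-t|^{-\theta}<\infty$,
the strong law of large numbers gives
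\[
N_{J_v}(y)\leq|v-t|^\theta\sum_{\Gamma_i\leq y}|V_i-t|^{-\theta}
\leq K\,y\,|v-t|^\theta .
\]
Every integer $N\geq0$ satisfies $\sqrt N\leq N^q$. So \eqref{walk} and
\eqref{abel} yield
\[
|L(J_v,\alpha(t))|\leq K|v-t|^{\theta q}
\int_{\Gamma_1}^\infty y^{q-1-1/\alpha(t)}\sqrt{\log(2+y)}\,dy
\leq K|v-t|^{\theta q}.
\]
Both terms on the right of \eqref{split} are therefore $o(|v-t|^\rho)$, and
$\h\geq\rho$ almost surely. Letting $\rho$ run through the rationals in the
upper and lower bounds finishes the proof.\finpf

\section{Assumptions}\label{Assum}

Below, $t$ is the fixed point of $U$ and $h(t)$ is a real number. For small
$\eps>0$, we write
\[
D_\eps(x)=\frac{f(t+\eps,t,x)-f(t,t,x)}{\eps^{h(t)-1/\alpha(t)}} .
\]

\begin{itemize}
\item (C1) For each $v\in U$ and almost every $x$, the function
$w\mapsto f(v,w,x)$ is differentiable on $U$. Its derivative is written
$f'(v,w,x)$.

\item (M) For some $\delta>0$, $\ \sup_{v\in U}\int G_v^{1+\delta}d\hat m<\infty$,
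where
\[
G_v(x)=r(x)\sup_{w\in U}\ \max\big(|f(v,w,x)|,\ |f'(v,w,x)|,\
|f(v,w,x)\log r(x)|\big)^{\alpha(w)} .
\]

\item (C5) The process $X(\cdot,t)$ is $h(t)$-localisable at $t$, and $0<h(t)<1$.

\item (C6) $f$ is bounded on $U\times U\times E$.

\item (C7) $f'$ is bounded on $U\times U\times E$.

\item (C8) $|D_\eps(x)|\leq K$ for all $x$ and all small $\eps$.

\item (C10) For some $p\in(0,2)$, $\ \int|D_\eps|^p\,dm\leq K\eps$ for all small
$\eps$.

\item (C14) $\liminf_{\eps\downarrow0}\ \eps^{-1}\int D_\eps^2\,dm>0$.
\end{itemize}

Each numbered condition is implied by the one with the same label in \cite{LL}.
Conditions (Cs2), (Cs3) and (Cs4) of \cite{LL} are (M) for the three entries of
the maximum taken one at a time, each with some $\delta>d/c-1$. As $\hat m$ is
a probability measure, they give (M) with the smallest of the three values of
$\delta$. When $r$ is constant, the first two are (C2) and (C3), and the third
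follows from the first.

The remaining hypotheses of \cite[Theorems 1 and 2]{LL} are not used here. We
record them so that the remark after Theorem \ref{upper} can be checked.
Condition (C9) is $\int|D_\eps|^{\alpha(t)}dm\leq K\eps$. Conditions (C11) and
(C12) ask that $f(t+\eps,t,\cdot)$ and $f(t+\eps,t+\eps,\cdot)$ be bounded in
$L^2(m)$, and (C15) that their distance in $L^2(m)$ be $O(\eps)$. Condition
(C13) is $\inf_{v\in U}\int f(v,v,x)^2\,m(dx)>0$.

\end{document}
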